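# A short proof that the Euclidean contour function determines space-filling SLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holden and Sun proved that whole-plane space-filling SLE$_\kappa$, $\kappa>4$, parametrized by area, is determined up to rotation by the lengths of its left and right frontiers. We give a shorter proof. Its core is a rigidity theorem: two copies of the curve, coupled in a stationary and self-similar way, are isometric as soon as one first moment is finite. The ergodic theorem and the triangle inequality give rigidity, and a change of variables gives the moment.

## 1. Introduction

Fix $\kappa>4$ and put $d=1+2/\kappa$. Let $\eta:\mathbb R\to\mathbb C$ be a whole-plane space-filling SLE$_\kappa$ from $\infty$ to $\infty$, with $\eta(0)=0$ and $\operatorname{area}\eta[s,t]=t-s$.

At a fixed time $t$, the set $\eta(-\infty,t]$ has a left frontier $\gamma^L_t$ and a right frontier $\gamma^R_t$, both curves from $\eta(t)$ to $\infty$. *Length* along a frontier refers to its natural parametrization, by $d$-dimensional Minkowski content [LR]. The curves $\gamma_t^L$ and $\gamma_0^L$ merge. Let $L_t$ be the length of $\gamma^L_t$ before the merge minus the length of $\gamma^L_0$ before the merge. Define $R_t$ likewise. The *contour function* is $Z=(L,R)$.

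**Theorem 1** (Holden–Sun [HS, Theorem 1.4]). *For every $\kappa>4$, the curve $\eta$, modulo rotations about the origin, is almost surely equal to a measurable function of $Z$.*

### Previous work

The analogous theorem in Liouville quantum gravity (LQG) is due to Duplantier, Miller and Sheffield [DMS]. See [GHS] for a survey. The only proof of Theorem 1 that I know is the original one. It takes two copies $\eta,\tilde\eta$ that are conditionally independent given $Z$, and has four stages.

1. The LQG mating-of-trees theorem shows that $\eta(t)\mapsto\tilde\eta(t)$ is a homeomorphism [HS, Lemmas 5.2, 5.3].
2. A multiscale estimate on the time $\eta$ takes to cover a disc shows that this map has integrable increments [HS, Lemmas 2.1, 6.1, Propositions 5.5, 6.2].
3. Equality in the triangle inequality shows that the map is linear [HS, Proposition 5.6].
4. A second multiscale argument, about where flow lines hit a straight line, shows that it preserves angles [HS, Lemma 5.7, Proposition 5.1].

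### What is new

Let $\tau_z$ be the first time $\eta$ hits $z$. For a curve $\omega$, $t\in\mathbb R$ and $a\in\mathbb C\setminus\{0\}$, set
$$\theta_t\omega=\omega(t+\cdot)-\omega(t),\qquad S_a\omega=a\,\omega(\cdot/|a|^2).$$
Call a coupling $(\eta,\tilde\eta)$ of two copies of $\eta$ *invariant* if its law is unchanged when any $\theta_t$ or $S_a$ is applied to both curves.

**Theorem 2.** *If $(\eta,\tilde\eta)$ is an invariant coupling and $\mathbb E|\tilde\eta(\tau_1)|<\infty$, then almost surely $\tilde\eta=O\eta$ for a random linear isometry $O$.*

Its half-page proof replaces stages 3 and 4. The idea is to condition on $\eta$ before using the triangle inequality, which identifies distances directly. Stage 2 is replaced by the single computation (6). Stage 1 is replaced by an elementary connectivity lemma, so the proof needs no homeomorphism and no LQG.

The two copies, the triangle inequality along a line, and chains of unit-area cells are ideas from [HS]. The changes of variables are instances of the mass transport principle; see [GMS] for its use with random planar cells.

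From [HS] we assume only the definition of $Z$. This includes the existence and finiteness of the lengths in it, which the statement of Theorem 1 presupposes. We do not use the continuity or the moments of $Z$.

## 2. Background and symmetries

Write $T_z=\theta_{\tau_z}$. On a pair $(\eta,\tilde\eta)$, this map shifts both curves by the hitting time for $\eta$.

We use four known facts. The first two come from the construction of $\eta$ in [IG4, §§1.2, 2.1, 4.3]; see also [BGS, §2.4].

**(A) The curve.** The curve $\eta$ is continuous and onto, tends to $\infty$ as $|t|\to\infty$, and a.s. hits any fixed point exactly once. It is a translation-equivariant function of a whole-plane Gaussian free field (GFF) $h$ modulo $2\pi\chi$, where $\chi=\sqrt\kappa/2-2/\sqrt\kappa$. Its law is invariant under every $T_z$ and $S_a$.

**(B) The frontiers.** For fixed $s<t$, the following hold almost surely.

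- We have $\eta(-\infty,t]\cap\eta[t,\infty)=\gamma^L_t\cup\gamma^R_t$. These are the flow lines of $h$ from $\eta(t)$ with angles $\pm\pi/2$. They are distinct and tend to $\infty$.
- Each frontier is locally injective away from its starting point. It is simple if $\kappa\ge6$, and otherwise touches itself only after winding around its starting point.
- The curves $\gamma_s^L$ and $\gamma_t^L$ merge, and their parts up to the merge lie in $\eta[s,t]$. The same holds for $R$.
- The later curve $\gamma_t^L$ joins $\gamma_s^L$ from a fixed side, which we call the *future side*. This rule defines the order in which $\eta$ visits points.

These facts are usually stated at hitting times of fixed points. Fubini's theorem and (1) below give them for almost every pair of times. Scaling and Lemma 3(a) then give them for every fixed pair.

**(C) A diameter bound.** The probability $\mathbb P[\operatorname{diam}\eta[0,1]>r]$ decays faster than any power of $r$ [GHM, Lemma 3.6]. This is also an input to [HS]. We need only a finite third moment.

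The last fact is used only in Section 5.

**(D) The local picture at a tip.** Parametrize $\gamma=\gamma_0^L$ by capacity and condition on it up to a fixed time $\sigma$. Let $\psi$ map $\mathbb H$ conformally onto the complementary component containing $\infty$, with $\psi(0)=\gamma(\sigma)$. Pull back by $\psi$ the continuation of $\gamma$ and the other left flow lines.

Stopped on leaving a sufficiently small half-disc $N$ about $0$, these curves have a law mutually absolutely continuous with that of a *model picture*, stopped in the same way. The model consists of the flow lines of the GFF on $\mathbb H$ with boundary values $\pm\pi\sqrt\kappa/4$ on $\mathbb R_\pm$. It is scale invariant, and its flow line from $0$ is a chordal SLE$_{16/\kappa}$.

Indeed, the force point is a.s. away from the tip at time $\sigma$. So the two fields have the same boundary data near $0$ [IG4, Theorem 1.1] and are mutually absolutely continuous there [IG1, Proposition 3.4]. Flow lines are locally determined by the field.

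### Symmetries

By the area parametrization, images of non-overlapping time intervals overlap in zero area. Hence almost every point is hit once, $\eta$ pushes Lebesgue measure forward to area, and
$$\int_{\mathbb R}G(t,\eta(t))\,dt=\int_{\mathbb C}G(\tau_z,z)\,dz\qquad(G\ge0).\tag{1}$$

**Lemma 3.**

(a) *The law of $\eta$ is invariant under every $\theta_t$.*

(b) *The law of an invariant coupling $\xi=(\eta,\tilde\eta)$ is invariant under every $T_z$.*

(c) *The law of $\eta$ is ergodic under $T_1$.*

*Proof.* Let $F$ be bounded and continuous, and let $g$ be integrable.

(a) Since $\tau_z(\eta)=-\tau_{-z}(T_z\eta)$, (1) and (A) give
$$\int g(t)\,\mathbb EF(\theta_t\eta)\,dt=\mathbb E\int g(\tau_z)F(T_z\eta)\,dz=\mathbb E\Big[F(\eta)\int g(-\tau_{-z})\,dz\Big]=\mathbb EF(\eta)\int g .$$
So $\mathbb EF(\theta_t\eta)=\mathbb EF(\eta)$ for almost every $t$, and by continuity for every $t$.

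(b) Since $\eta(t)=-(\theta_t\eta)(-t)$, in the same way
$$\int g(z)\,\mathbb EF(T_z\xi)\,dz=\mathbb E\int g(\eta(t))F(\theta_t\xi)\,dt=\mathbb E\Big[F(\xi)\int g(-\eta(-t))\,dt\Big]=\mathbb EF(\xi)\int g .$$
So $T_z\xi$ has the law of $\xi$ for almost every $z$. The identity $S_aT_z=T_{az}S_a$ extends this to all $z\neq0$, and $T_0\xi=\xi$.

(c) It suffices to show that $h$ is mixing under translations. Consider $e_f=e^{i(h,f)}$ for real test functions $f$ with $\chi\int f\in\mathbb Z$. These variables span a dense subspace of $L^2(\sigma(h))$. The mean of $e_f$ is $0$ if $\int f\ne0$. Otherwise it is $e^{-Q(f)/2}$, where $Q(f)=-\iint f(x)f(y)\log|x-y|\,dx\,dy$. For another such test function $g$, and $g_n=g(\cdot-n)$,
$$Q(f+g_n)=Q(f)+Q(g)-2\Big(\int f\Big)\Big(\int g\Big)\log n+o(1).$$
Thus $\mathbb E[e_fe_{g_n}]\to\mathbb Ee_f\,\mathbb Ee_g$ when $\int f+\int g=0$. When $\int f+\int g\ne0$, both sides vanish. ∎

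## 3. Proof of Theorem 2

Put
$$\phi(z)=\tilde\eta(\tau_z),\qquad f(\eta)=\mathbb E\big[|\phi(1)|\bigm|\eta\big],\qquad c=\mathbb Ef(\eta)<\infty.$$
Applying $T_k$ to the pair replaces $\phi$ by $\phi(k+\cdot)-\phi(k)$. Applying $S_{1/z}$ replaces it by $\phi(z\,\cdot)/z$. Both operations preserve the law of the pair and the $\sigma$-algebra generated by the first curve. Therefore, almost surely,
$$\mathbb E\big[|\phi(k+1)-\phi(k)|\bigm|\eta\big]=f(T_k\eta),\qquad \mathbb E\big[|\phi(z)|\bigm|\eta\big]=|z|\,f(S_{1/z}\eta).\tag{2}$$
The triangle inequality now gives
$$f(S_{1/n}\eta)\le\frac1n\sum_{k=0}^{n-1}f(T_k\eta).$$
The right side tends to $c$ in $L^1$ by the ergodic theorem. The left side has the law of $f(\eta)$ for every $n$. Hence $f(\eta)\le c$ a.s. Since $c$ is its mean, $f(\eta)=c$ a.s.

Using a regular conditional law, set $D(t)=\mathbb E[|\tilde\eta(t)|\mid\eta]$. By (2), $D(\tau_z)=c|z|$ a.s. for each $z$. By Fubini's theorem and (1), there is then a deterministic $t>0$ with $D(t)=c|\eta(t)|$ a.s.

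The variables $X=|\eta(t)|$ and $\tilde X=|\tilde\eta(t)|$ are positive, have the same law, and are in $L^2$ by (C). Taking means in $\mathbb E[\tilde X\mid\eta]=cX$ gives $c=1$. Consequently
$$\mathbb E(\tilde X-X)^2=\mathbb E\tilde X^2-\mathbb EX^2=0 .$$
By invariance of the coupling and continuity, almost surely
$$|\tilde\eta(s)-\tilde\eta(s')|=|\eta(s)-\eta(s')|\quad\text{for all }s,s'.$$
So $\eta(s)\mapsto\tilde\eta(s)$ is a well-defined isometry of $\mathbb C$ fixing $0$. ∎

## 4. Proof of Theorem 1

Let $\eta,\tilde\eta$ be conditionally independent and identically distributed given $Z$. The contour functions of $\theta_t\eta$ and $S_a\eta$ are $Z_{t+\cdot}-Z_t$ and $|a|^dZ_{\cdot/|a|^2}$. Each generates the same $\sigma$-algebra as $Z$. Since $\theta_t$ and $S_a$ also preserve the law of $\eta$, the coupling is invariant.

It remains to check the moment condition of Theorem 2 and to exclude reflections. Tildes denote objects defined from $\tilde\eta$.

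### 4.1 The two curves are glued in the same way

We discuss left frontiers and drop the superscript. Right frontiers are treated identically.

Parametrize $\gamma_t$ by *height* $u\in(-\infty,L_t]$, so that $\gamma_t(u)$ is at length $L_t-u$ from $\eta(t)$. The total length is infinite by scaling. By the definition of $L$, two frontiers have the same height parametrization after they merge. For $s<t$, let $m(s,t)$ be the height at which $\gamma_s$ and $\gamma_t$ merge. By (B),
$$\gamma_s=\gamma_t\ \text{ on }(-\infty,m(s,t)],\qquad \gamma_s[m(s,t),L_s]\cup\gamma_t[m(s,t),L_t]\subset\eta[s,t].\tag{3}$$

**Lemma 4.** *Almost surely, for every $q\in\mathbb Z$ and $u\le L_q$, there are times $a\le q\le b$ with $\eta(a)=\eta(b)=\gamma_q(u)$. They depend only on $q$, $u$ and the values of $m$ at rational times.*

*Proof.* Put $x=\gamma_q(u)$. Let $I$ consist of $q$ and all rational $t>q$ with $m(q,t)\ge u$, and let $b=\sup I$. For $t\in I$ we have $x=\gamma_t(u)\in\eta[t,\infty)$. Since $\eta$ tends to $\infty$, it follows that $b<\infty$.

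Let $t\in I$ and let $t'>b$ be rational. Then $m(t,t')<u$, since otherwise $\gamma_{t'}=\gamma_t=\gamma_q$ on $(-\infty,u]$. By (3),
$$x\in\gamma_t[u,L_t]\subset\eta[t,t'].\tag{4}$$
Letting $t,t'\to b$ gives $x=\eta(b)$. The time $a$ is obtained symmetrically. ∎

**Lemma 5.** *For fixed $s<t$, almost surely $m(s,t)=\operatorname{ess\,inf}_{[s,t]}L$.*

This says that $L$ is indeed the contour function of the tree of frontiers. The corresponding fact is used without separate proof in [HS, Lemma 5.2]. We prove it in Section 5.

By Lemma 5, $m=\tilde m$ at rational times. So in Lemma 4 the same times work for both curves:
$$\eta(a)=\eta(b)=\gamma_q(u),\qquad\tilde\eta(a)=\tilde\eta(b)=\tilde\gamma_q(u).\tag{5}$$

### 4.2 Chains of cells

Call $C_k=\eta[k,k+1]$, $k\in\mathbb Z$, the *cells*. They form a locally finite cover of $\mathbb C$. A cell that meets an open set meets it in positive area, by continuity and the area parametrization.

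We use two classical facts [HW, Theorems II.2 and IV.4]. A countable union of compact zero-dimensional planar sets is zero-dimensional, and a zero-dimensional set cannot disconnect an open disc.

**Lemma 6.** *Almost surely, for every open disc $U$, the set $\bigcup\{\tilde C_k: C_k\cap U\neq\emptyset\}$ is connected.*

*Proof.* Let $\Gamma$ be the set of points lying in at least two cells. It has zero area. By (B), it is the union of the frontiers at integer times, and this union is locally finite.

*Step 1. If a point $x$ lies in exactly two cells $C_i,C_j$, with $i<j$, then $\tilde C_i\cap\tilde C_j\ne\emptyset$.*

The point $x$ lies on a frontier at time $j$. Take $a\le j\le b$ as in (5). No other cell contains $x$, so $a\in[i,i+1]$ and $b\in[j,j+1]$. Now use $\tilde\eta(a)=\tilde\eta(b)$.

*Step 2. The points lying in three or more cells form a set of dimension at most zero.*

By (B), each frontier in $\Gamma$, minus its starting point, can be cut into countably many simple closed-ended arcs that accumulate only at the starting point and at $\infty$. Let $E$ consist of the starting points, the endpoints of the arcs, and, for every ordered pair of arcs $\alpha,\beta$, the boundary of $\alpha\cap\beta$ relative to $\alpha$. Each such boundary is compact and nowhere dense in an arc. Hence $E$ is zero-dimensional.

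Let $x\in\Gamma\setminus E$. All arcs through $x$ coincide near $x$, so $\Gamma$ is a single arc near $x$. By the Schoenflies theorem, $x$ has an open neighbourhood $W$ such that $W\setminus\Gamma$ has two components. Each component lies in one cell, because the cells are closed, locally finite and disjoint off $\Gamma$. Every cell containing $x$ meets $W$ in positive area, and so meets $W\setminus\Gamma$. Thus at most two cells contain $x$.

*Step 3.* Suppose the union in the lemma is disconnected. Its finite index set then splits into nonempty sets $I,J$ with $\tilde C_i\cap\tilde C_j=\emptyset$ for all $i\in I$ and $j\in J$. Put $A=\bigcup_IC_i$ and $B=\bigcup_JC_j$.

These closed sets cover $U$, each meets $U$ in positive area, and $A\cap B$ has zero area. So $A\cap B$ disconnects $U$. But $A\cap B\subset E$ by Steps 1 and 2, a contradiction. ∎

### 4.3 The first moment

Let $\Delta_t=\operatorname{diam}\eta[t,t+1]$. For fixed $v\in[0,1)$, invariance lets us apply Lemma 6 to the cells $\eta[t,t+1]$, $t\in v+\mathbb Z$, and the disc $U=B(0,2)$. The resulting connected set contains $\tilde\eta(0)=0$ and $\tilde\eta(\tau_1)$. Hence, almost surely,
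$$|\tilde\eta(\tau_1)|\le\sum_{t\in v+\mathbb Z}\tilde\Delta_t\,\mathbf 1\{|\eta(t)|\le2+\Delta_t\}.$$
Average over $v$, recentre at time $t$, and use (1):
$$\begin{aligned}\mathbb E|\tilde\eta(\tau_1)|&\le\int_{\mathbb R}\mathbb E\big[\tilde\Delta_t\,\mathbf 1\{|\eta(t)|\le2+\Delta_t\}\big]\,dt\\&=\mathbb E\Big[\tilde\Delta_0\int_{\mathbb R}\mathbf 1\{|\eta(-t)|\le2+\Delta_0\}\,dt\Big]=\pi\,\mathbb E\big[\tilde\Delta_0(2+\Delta_0)^2\big].\end{aligned}\tag{6}$$
This is finite by Hölder's inequality and (C).

### 4.4 Conclusion

Theorem 2 gives $\tilde\eta=O\eta$ for a linear isometry $O$. By (5), for all $u\le0$,
$$\tilde\gamma_0^L(u)=\tilde\eta(b)=O\eta(b)=O\gamma^L_0(u).$$
If $O$ were a reflection, the left frontier of $O\eta$ would be $O\gamma_0^R$. This would force $\gamma^L_0=\gamma^R_0$, contrary to (B). So $O$ is a rotation.

Rotate each curve so that its position at time $1$ is on the positive real axis. The two resulting curves are conditionally independent given $Z$ and almost surely equal. Their conditional law is therefore a point mass, which is Theorem 1. ∎

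## 5. Proof of Lemma 5

By stationarity take $s=0$, and write $\gamma=\gamma_0$. By Fubini's theorem, (B) and (3) hold for almost all times simultaneously.

For almost every $r>0$, both $\gamma_r$ and $\gamma_t$ join $\gamma$ from the future side. By the ordering rule in (B), the one that joins at the greater height belongs to the earlier time. Thus
$$r<t\ \Rightarrow\ m(0,r)\ge m(0,t),\qquad m(0,r)>m(0,t)\ \Rightarrow\ r<t.\tag{7}$$
Since $L_r\ge m(0,r)$, we get $\operatorname{ess\,inf}_{[0,t]}L\ge m(0,t)$.

For the converse we find short branches attached to $\gamma$. A *twig* is a left flow line that joins $\gamma$ from the future side, stopped when it merges. Say that *many* twigs have a property if their starting points form a set of positive area.

**Twigs of small diameter.** Let $x=\gamma(u)\ne0$, and take $b$ from Lemma 4 with $q=0$. Then $b>0$ because $\eta(b)=x$. By (7), $m(0,r)\ge u$ for almost every $r\in(0,b)$. As in (4), $\gamma_r[u,L_r]\subset\eta[r,b]$. Taking $r$ close to $b$ shows that every neighbourhood of $x$ contains many twigs that merge at height at least $u$.

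**Twigs of small length.** Fix a rational capacity time $\sigma$ of $\gamma$, and take $\psi$ and $N$ from (D). For $M\in\mathbb N$, let
$$K_M=\{w:|w|\le M,\ \operatorname{Im}w\ge1/M\}.$$
In the model picture, let $A(\varepsilon,M)$ be the event that many twigs of the flow line from $0$ lie in $\varepsilon K_M$ and have length at most $M\varepsilon^d$.

Apply the preceding paragraph to a point of $\gamma$ just after time $\sigma$, and transfer the result to the model by (D). This shows that $A(1,M)$ a.s. occurs for some $M$. By scale invariance,
$$\mathbb P[A(2^{-n},M)\text{ for infinitely many }n]\ge\mathbb P[A(1,M)]\longrightarrow1\qquad(M\to\infty).$$
So, almost surely, for some $M$ the event $A(\varepsilon,M)$ occurs for arbitrarily small $\varepsilon$. This statement depends only on the picture in $N$, since SLE$_{16/\kappa}$ is simple and transient. By (D), it also holds for the pulled-back flow lines.

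For small $\varepsilon$ and $w\in\varepsilon K_M$, Koebe's quarter theorem gives
$$\varepsilon|\psi'(w)|\le4M|\psi(w)-\psi(0)|.$$
Under $\psi$, Minkowski content is weighted by $|\psi'|^d$ [Zh, §2.3]. So the images of the twigs in $A(\varepsilon,M)$ have length at most
$$M\Big(4M\sup_{w\in\varepsilon K_M}|\psi(w)-\psi(0)|\Big)^d,$$
which tends to $0$ with $\varepsilon$. Their merging heights tend to the height $u_\sigma$ of $\gamma$ at capacity time $\sigma$.

Suppose $u_\sigma>m(0,t)$. By (7) and (1), for small $\varepsilon$ the starting points of these twigs are visited during a subset of $(0,t)$ of positive measure. At those times, $L$ equals the merging height plus the length of the twig. Hence $\operatorname{ess\,inf}_{[0,t]}L\le u_\sigma$. Letting $u_\sigma\downarrow m(0,t)$ along rational $\sigma$ completes the proof. ∎
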